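# Skew axial algebras of Monster type with any number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner classified the 2-generated primitive axial algebras of Monster type $(\alpha,\beta)$ with skew axet. These are the 2-generated algebras in which an axis with trivial Miyamoto involution is moved by the involution of another axis. We remove the hypothesis of 2-generation, over every field of characteristic not 2. Besides Turner's algebras, we find one algebra of dimension 6 and an infinite family of type $(\frac13,\frac23)$ with dimensions $n^2$. Outside characteristic 11 we list all simple algebras with this property.

## 1. Introduction

Throughout, $\mathbb F$ is a field of characteristic $p\ne2$ (possibly $p=0$), and $\alpha,\beta\in\mathbb F\setminus\{0,1\}$ are distinct. Algebras are commutative, and need not be associative or finite-dimensional. We write $\langle\ \rangle$ for linear span, $\langle\!\langle\ \rangle\!\rangle$ for the generated subalgebra, and $A_\mu(x)$ for the $\mu$-eigenspace of $\mathrm{ad}_x$.

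An *$\mathcal M(\alpha,\beta)$-axis*, or simply an *axis*, is a nonzero idempotent $x$ such that:

- $A=\mathbb Fx\oplus A_0\oplus A_\alpha\oplus A_\beta$, where $A_\mu=A_\mu(x)$;
- $A_0A_0\subseteq A_0$, $A_0A_\alpha\subseteq A_\alpha$ and $A_\alpha A_\alpha\subseteq\mathbb Fx\oplus A_0$;
- the *Miyamoto involution* $\tau_x$, which negates $A_\beta$ and fixes $A^+(x)=\mathbb Fx\oplus A_0\oplus A_\alpha$, is an automorphism.

In particular, axes are primitive. The *projection* $\lambda_x(v)$ is the coefficient of $x$ in $v$. An algebra generated by axes is *of Monster type $(\alpha,\beta)$*. An axis with $A_\beta=0$, that is, with $\tau_x=1$, is a *$\mathcal J(\alpha)$-axis* or *Jordan axis*.

**Definition.** A *skew pair* $(a,b)$ in $A$ consists of an axis $a$ and a Jordan axis $b$ of $A$ with $b^{\tau_a}\ne b$.

If $A=\langle\!\langle a,b\rangle\!\rangle$, this says exactly that $a$ and $b$ generate the skew axet $X'(1+2)$ of McInroy and Shpectorov [MS], with $a$ as its fixed point.

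### 1.1 Known results

The Matsuo algebra $M_\eta(S_I)$ has the transpositions of a set $I$ as a basis of $\mathcal J(\eta)$-axes. For distinct transpositions, $tt'=0$ if they commute and $tt'=\frac\eta2(t+t'-t^{t'})$ otherwise. Put $3C(\eta)=M_\eta(S_3)$.

**The algebra $\mathsf T_\alpha$** ($\alpha\neq\frac12$). Let $b,c,d$ be the basis of $3C(\alpha)$. For $\alpha\ne-1$, let $\mathsf T_\alpha=3C(\alpha)$, which has identity $e=(b+c+d)/(1+\alpha)$. For $\alpha=-1$, let $\mathsf T_\alpha$ be $3C(-1)/\langle b+c+d\rangle$ with an identity $e$ adjoined. Put $a=e-d$.

**The algebra $\mathsf Q$** ($p\ne3$). It has basis $b,c,g,h$, where $b,c,g$ are orthogonal idempotents and
$$bh=ch=gh=\tfrac13h,\qquad h^2=8(b+c)+5g.$$
Put $a=\frac16(4b+4c+g+h)$.

**Turner's theorem** [T1, Theorem 1.1 and Section 6]. *Let $(a,b)$ be a skew pair and $c=b^{\tau_a}$. Then $\beta=1-\alpha$. Either $\langle\!\langle a,b\rangle\!\rangle\cong\mathsf T_\alpha$, or $\alpha=\frac13$ and $\langle\!\langle a,b\rangle\!\rangle\cong\mathsf Q$, with $a,b,c$ as named above.*

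Accordingly we say that the pair has *type T* or *type Q*. In Turner's basis $b,c,a,f$ of $\mathsf Q$, we have $h=3(a-f)$ and $g=3(a+f)-4(b+c)$. This covers both of his 4-dimensional algebras.

Turner [T2] later showed that no larger skew axet occurs in a 2-generated algebra. Franchi, Mainardis, McInroy and Turner [FMMT] then completed the classification of all 2-generated algebras of Monster type; see [GS]. For any number of generators, it is known that skew pairs do not exist for $(\alpha,\beta)=(\frac14,\frac1{32})$ [GMMS, Proposition 8.4], or, by Turner's theorem, whenever $\alpha+\beta\ne1$. When a skew pair does exist, these results describe only the subalgebra it generates. We determine the structure of the ambient algebra.

### 1.2 The further algebras

**The algebra $\mathsf M$** ($p\ne3$) is $\mathsf Q\oplus\langle w,\bar w\rangle$, with
$$bw=\tfrac13w,\quad cw=0,\quad gw=\tfrac23w,\quad hw=-2\bar w,\quad w^2=12b+15g,\quad w\bar w=-3h,$$
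and the same relations with $b\leftrightarrow c$ and $w\leftrightarrow\bar w$. For $p\ne5$ we shall see that $\mathsf M\cong M_{1/3}(S_4)$.

**The algebras $\mathsf B(K)$** ($p\ne3$). Let $I$ be a set with $|I|\ge2$. Subscripts are unordered, and $i,j,k,l$ denote distinct elements of $I$. A *frame* in an algebra $K$ consists of $\mathcal M(2,4)$-axes $g_{ij}$ of $K$, with projections $\lambda_{ij}$ and Miyamoto involutions $t_{ij}$, together with signs $\varepsilon_{ijk}$ and $\delta$, such that:

- **(F0)** Either $\delta$ and all $\varepsilon_{ijk}$ equal $1$, or $|I|=4$, $\delta=-1$ and exactly one $\varepsilon_{ijk}$ is $-1$.
- **(F1)** $\lambda_{ij}(g_{ik})=2$ and $\lambda_{ij}(g_{kl})=6(1-\delta)$.
- **(F2)** $t_{ij}$ permutes the forms $\lambda_P$, and the vectors $5g_P$, as the transposition $(i\,j)$ permutes the 2-subsets $P$ of $I$.
- **(F3)** The 2-eigenspace $V$ of $g_{ij}$ satisfies $5V=0$, $g_{ij}(VV)=0$, $\lambda_{ik}(V)=0$ and $(1+\delta)\lambda_{kl}(V)=0$.

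For $p\ne5$, condition (F3) just says that the $g_{ij}$ are $\mathcal J(4)$-axes. Given a frame, define
$$\mathsf B(K)=K\oplus\bigoplus_i\mathbb Fb_i\oplus\bigoplus_{\{i,j\}}\mathbb Fh_{ij}.$$
Here $K$ is a subalgebra, the $b_i$ are orthogonal idempotents annihilating $K$, and
$$b_ih_{ij}=\tfrac13h_{ij},\qquad b_kh_{ij}=0,\qquad vh_{ij}=\tfrac13\lambda_{ij}(v)h_{ij}\quad(v\in K),$$
$$h_{ij}^2=8(b_i+b_j)+5g_{ij},\qquad h_{ij}h_{ik}=-2\varepsilon_{ijk}h_{jk},\qquad h_{ij}h_{kl}=0.$$
Put $a_{ij}=\frac16(4b_i+4b_j+g_{ij}+h_{ij})$.

The main example is $K=M_4(S_I)$, with $g_{ij}=(i\,j)$ and $\delta=1$. We call the resulting algebra $\mathsf B_I$. It has dimension $n^2$ when $|I|=n$, and it is $\mathsf Q$ when $n=2$. To my knowledge these algebras are new for $|I|\ge3$.

**Fibre products.** Let $R=\mathbb Fe\oplus N$, where $e$ is the identity and $N$ is an ideal. Let $K$ be an algebra with a surjective homomorphism $\omega:K\to\mathbb F$. The fibre product $R\times_{\mathbb F}K$ is $N\oplus K$, with $N$ and $K$ as subalgebras and $kn=\omega(k)n$. This applies to $\mathsf T_2$ and $\mathsf T_{-1}$, with $N=\langle b-c,c-d\rangle$. It also applies to $\mathsf M$ when $p=5$, with $N=\langle b,c,h,w,\bar w\rangle$.

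### 1.3 New results

**Theorem 1.** *Let $A$ be an algebra of Monster type $(\alpha,\beta)$, generated by any set of axes, and let $(a,b)$ be a skew pair in $A$. Then $\beta=1-\alpha$ and one of the following holds.*

1. *$A=R\oplus C$ is a direct sum of algebras with $a,b\in R$. Here $R\cong\mathsf T_\alpha$, or $\alpha=\frac13$ and $R\cong\mathsf M$.*
2. *$A\cong R\times_{\mathbb F}K$. Here $\alpha\in\{2,-1\}$ and $R=\mathsf T_\alpha$, or $p=5$, $\alpha=\frac13=2$ and $R=\mathsf M$.*
3. *$\alpha=\frac13$ and $A\cong\mathsf B(K)$ for an algebra $K$ with a frame, with $(a,b)=(a_{ij},b_i)$. If $p\notin\{5,11\}$, then moreover $A=B+C$ for subalgebras $B,C$ with $BC=0$, where $B$ is a quotient of $\mathsf B_I$ containing $a$ and $b$.*

**Theorem 2.** *Let $(\alpha,\beta)=(\frac13,\frac23)$. For every frame, $(a_{ij},b_i)$ is a skew pair in $\mathsf B(K)$. The algebras $\mathsf B_I$ and $\mathsf M$ are of Monster type and contain skew pairs.*

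Put $R_I=\bigcap\ker\lambda_{ij}\subseteq M_4(S_I)$. This is an ideal of $\mathsf B_I$. It is zero unless $|I|=n$ is finite and $(4n-7)(2n-7)=0$ in $\mathbb F$ (Section 8).

**Corollary 3.**

(a) *For $p\ne11$, the simple algebras of Monster type with a skew pair are exactly $\mathsf T_\alpha$ with $\alpha\notin\{2,-1\}$ and, if $p\notin\{3,5\}$, the algebras $\mathsf M$ and $\mathsf B_I/R_I$.*

(b) *If $p=0$ and $\alpha\notin\{2,-1\}$, every skew pair in an algebra of Monster type lies in a direct summand isomorphic to $\mathsf T_\alpha$, $\mathsf M$ or $\mathsf B_I$.*

No Frobenius form or finiteness condition is assumed. Theorem 1 does not classify the complementary algebras $C$ and $K$; for instance, $C$ can be any algebra of Monster type. Section 8 shows that the fibre products and the exception $p=11$ cannot be removed. The proof uses Turner's theorem, but not [T2] or [FMMT].

## 2. Preliminaries

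We use three standard facts from [HRS1, HRS2].

**(P1)** (Seress lemma.) If $x$ is an axis and $xv\in\mathbb Fx$, then $\mathrm{ad}_x$ and $\mathrm{ad}_v$ commute.

**(P2)** For a Jordan axis $b$, the map $\sigma_b$ negating $A_\alpha(b)$ and fixing $\mathbb Fb\oplus A_0(b)$ is an automorphism, and
$$bv=\lambda_b(v)b+\tfrac\alpha2(v-v^{\sigma_b}).$$
The maps $\sigma_b$ and $\tau_x$ are polynomials in $\mathrm{ad}_b$ and $\mathrm{ad}_x$ respectively. On the quotient of $A$ by an $\mathrm{ad}_x$-invariant subspace containing $x$, an axis $x$ acts semisimply with eigenvalues in $\{0,\alpha,\beta\}$.

**(P3)** Let $\alpha\ne\frac12$. Distinct Jordan axes $x,y$ are either orthogonal or *adjacent*. The latter means that $x$, $y$ and $x^{\sigma_y}=y^{\sigma_x}$ multiply as the basis of $3C(\alpha)$. They are then linearly independent if $\alpha\ne-1$, and $\lambda_x(y)=\lambda_y(x)=\frac\alpha2$.

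If $x$ is adjacent to two orthogonal Jordan axes $b,c$, then $(12),(13),(34)\mapsto b,x,c$ extends to a homomorphism from $M_\alpha(S_4)$. Indeed, $\sigma_b,\sigma_x,\sigma_c$ satisfy the Coxeter relations of $S_4$, so the map extends equivariantly to all transpositions. It preserves products because $S_4$ is transitive on commuting pairs and on noncommuting pairs of transpositions.

Every axis $x$ is a Jordan axis of the subalgebra $A^+(x)$. So (P3) applies to $x$ together with any Jordan axes fixed by $\tau_x$.

**Lemma 4.** *If an ideal $R$ of $A$ has an identity $e$ and is spanned by axes of $A$, then $A=R\oplus\mathrm{Ann}(R)$ as algebras.*

*Proof.* The map $\mathrm{ad}_e$ projects $A$ onto $R$, and by (P1) it commutes with multiplication by $R$. Hence $R\,A_0(e)\subseteq R\cap A_0(e)=0$. The annihilator is a subalgebra because it is an intersection of 0-eigenspaces of axes. ∎

**Lemma 5.** *Let $(\alpha,\beta)=(\frac13,\frac23)$ and $p\ne11$. Let $L$ be a subalgebra of $A$, and let $g$ be a $\mathcal J(4)$-axis of $L$ with projection $\varphi$. Suppose that $h\in A\setminus L$ satisfies $kh=\frac13\varphi(k)h$ for all $k\in L$, and $h^2\in\mathbb F^\times g+\mathrm{Ann}(L)$. Then every axis $x$ of $A$ lying in $L$ satisfies $x=g$ or $xg=0$.*

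*Proof.* As $h\notin\mathbb Fx$ is an eigenvector of $x$, we have $\varphi(x)\in\{0,1,2\}$. We apply the fusion law of $x$ to $h^2$.

If $\varphi(x)=0$, then $xg=0$. If $\varphi(x)=1$, then $gx\in\mathbb Fx$. Since $\varphi(gx)=\varphi(x)$, we get $gx=x$, so $x=g$.

If $\varphi(x)=2$, then $g\in A^+(x)$, so $x(xg)=\frac13xg+\nu x$ for some $\nu\in\mathbb F$. Write $x=2g+y+v$ with $gy=0$ and $gv=4v$. From $x^2=x$ we get $(2g+y)v=\frac12v$ and $\varphi(v^2)=-2$. In particular $v\ne0$. Now $xg=2g+4v$ and $x(xg)=4g+10v+4v^2$. Comparing components in $L_4(g)$ gives $10=\frac43+\nu$. Applying $\varphi$ gives $-4=\frac23+2\nu$. Together these force $11=0$. ∎

We also need a basis of $M_{1/3}(S_4)$ adapted to $b=(12)$ and $c=(34)$. Put $s=b+c$ and
$$k=3[(13)+(23)+(14)+(24)]-2s,\qquad \eta=3[(13)-(23)-(14)+(24)],$$
$$w=3[(13)-(23)+(14)-(24)],\qquad w'=3[(13)+(23)-(14)-(24)].$$
On $k,\eta,w,w'$ the pair $(b,c)$ has eigenvalues $(0,0),(\frac13,\frac13),(\frac13,0),(0,\frac13)$ respectively. Direct expansion gives
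$$\begin{gathered}k^2=5k,\quad k\eta=\tfrac53\eta,\quad kw=\tfrac{10}3w,\quad kw'=\tfrac{10}3w',\quad \eta^2=8s+k,\\ w^2=12b+3k,\quad w'^2=12c+3k,\quad ww'=3\eta,\quad \eta w=2w',\quad\eta w'=2w.\end{gathered}\tag{1}$$
The axes $(13)$ and $(24)$ are $\frac1{12}\big(2s+k+\eta\pm(w+w')\big)$.

## 3. Proof of Theorem 2

In $\mathsf Q$ put
$$s=b+c,\qquad e=s+g,\qquad q=e-a=\tfrac16(2s+5g-h),\qquad u=4s-5g-h.$$
Then $e$ is the identity. The vectors $a,q,u,b-c$ are eigenvectors of $a$ with eigenvalues $1,0,\frac13,\frac23$, and
$$q^2=q,\qquad qu=\tfrac23u,\qquad u^2=20a+32q.\tag{2}$$

Let $A=\mathsf B(K)$. The multiplication table shows that $b_i$ is a Jordan axis, with $\frac13$-eigenspace spanned by the $h_{ij}$.

Now consider $a=a_{12}$. We use the above notation in the copy $\langle b_1,b_2,g_{12},h_{12}\rangle$ of $\mathsf Q$, and let $k,l,m$ be indices outside $\{1,2\}$. Define a linear map $\tau$ to be $t_{12}$ on $K$, to fix $h$ and each $b_k$, and to act by
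$$b_1\leftrightarrow b_2,\qquad h_{1k}\leftrightarrow\varepsilon_{12k}h_{2k},\qquad h_{kl}\mapsto\delta h_{kl}.$$

This map is an automorphism. By (F2), only the products $h_Ph_{P'}$ for two sides of a triangle need checking. For the triangle $12k$ this is immediate. For $1kl$ and $2kl$ it amounts to $\varepsilon_{12k}\varepsilon_{12l}\varepsilon_{1kl}\varepsilon_{2kl}=\delta$, which follows from (F0). A triangle $klm$ exists only if $\delta=1$.

Put $n_k^\pm=h_{1k}\pm\varepsilon_{12k}h_{2k}$. On this vector $s,g,h$ act as $\frac13,\frac23,\mp2$. Let $V=K_2(g)$. Let $C$ be spanned by $K_0(g)$, the $b_k$ and, if $\delta=1$, the $h_{kl}$. The eigenspaces of $a$ are $\mathbb Fa$ and
$$A_0=\langle q,n_k^+\rangle\oplus C,\qquad A_{1/3}=\mathbb Fu\oplus V,\qquad A_{2/3}=\langle b_1-b_2,n_k^-\rangle\oplus K_4(g),$$
except that $h_{kl}$ is added to $A_{2/3}$ when $\delta=-1$. Thus $\tau=\tau_a$.

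It remains to check the products inside $A_0\oplus A_{1/3}$. The vector $5(g_{1k}+g_{2k}-4g)$, and $5g_{kl}$ when $\delta=1$, are fixed by $t_{12}$ and killed by $\lambda_{12}$. Either $p=5$ and they vanish, or $V=0$. In both cases they lie in $K_0(g)$. In particular $C$ is a subalgebra. It annihilates $q$ and $u$.

Each element of $Cn_k^+$ is a $\tau$-fixed combination of the vectors $n_l^\pm$, so it lies in $A_0$. For $k\ne l$, the product $n_k^+n_l^+$ is a $\tau$-fixed multiple of $h_{kl}$, so it lies in $C$. Also
$$qn_k^+=n_k^+,\qquad un_k^+=0,\qquad (n_k^+)^2=24q+16b_k+5(g_{1k}+g_{2k}-4g).$$
Finally, by (F3), $V$ is annihilated by $q$, $u$ and $n_k^+$, and $CV\subseteq V$, $VV\subseteq C$. Together with (2), this shows that $a$ is an axis.

So $(a_{ij},b_i)$ is a skew pair. The algebra $\mathsf B_I$ is spanned by the axes $b_i$, $a_{ij}$ and $a_{ij}^{\sigma_{b_i}}$.

The same check shows that $(a,b)$ is a skew pair in $\mathsf M$, with $n^\pm=w\pm\bar w$, $(n^+)^2=36q$ and $C=V=0$. By (1), the assignment $(b,c,k,\eta,w,w')\mapsto(b,c,5g,-h,w,\bar w)$ is a homomorphism $M_{1/3}(S_4)\to\mathsf M$. It is an isomorphism if $p\ne5$. If $p=5$, then $\mathsf M$ is its image with an identity adjoined. Adjoining an identity preserves axes, so in both cases $a$ and the images of the transpositions are axes spanning $\mathsf M$. ∎

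For $p\ne5$ the algebra $\mathsf M$ is simple. Indeed, its six basis lines are distinct joint eigenspaces of $b$ and $c$, and each generates $\mathsf M$ as an ideal.

## 4. How a pair of type Q acts

In Sections 4–6, $(a,b)$ is a skew pair of type Q in $A$. Let $Q=\langle b,c,g,h\rangle$, with $s,e,q,u$ as in Section 3. Write $\tau=\tau_a$ and $\bar v=v^\tau$.

By (P1), $\mathrm{ad}_b$ and $\mathrm{ad}_c$ commute. Hence
$$A=\mathbb Fb\oplus\mathbb Fc\oplus L\oplus H\oplus W\oplus\overline W,$$
where $(b,c)$ has eigenvalues $(0,0),(\frac13,\frac13),(\frac13,0),(0,\frac13)$ on $L,H,W,\overline W$ respectively. The subalgebra $L$ contains $g$ and preserves $H$, $W$ and $\overline W$. Moreover $h\in H$, and
$$HW\subseteq\overline W,\quad W\overline W\subseteq H,\quad WW\subseteq\mathbb Fb\oplus L,\quad HH\subseteq\langle b,c\rangle\oplus L.$$
Let $L^\pm$ and $H^\pm$ be the eigenspaces of $\tau$ on $L$ and $H$. Put $W^\pm=\{w\pm\bar w:w\in W\}$ and $E=\mathbb Fs\oplus L^+\oplus H^+$.

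**Lemma 6.**

(a) *$H^+=\mathbb Fh$, $hH^-=0$, and $g$ acts on $H^-$ as $\frac43$. In particular, squares of elements of $H$ are $\tau$-fixed.*

(b) *$g$ is an $\mathcal M(2,4)$-axis of $L$ with $L_4(g)=L^-$. Let $\varphi$ be its projection, $C=L_0(g)$ and $V=L_2(g)$. Then $5V=0$, $VV\subseteq C$, and*
$$kh=\tfrac13\varphi(k)h,\qquad\varphi(km)=\varphi(k)\varphi(m)\qquad(k\in L,\ m\in L^+).$$
*In particular $QC=0$, and $a$ acts on $\ker\varphi$ as $\frac16g$.*

(c) *For $w\in W$ we have $gw=\frac23w$, $hw=-2\bar w$ and $a(w+\bar w)=0$. If $w^2=\gamma b+k$ with $k\in L$, then*
$$k+\bar k\in\tfrac{5\gamma}2g+C,\qquad w\bar w=-\tfrac\gamma4h.$$

*Proof.* If $\bar v=-v$, then $(4s+g+h)v=4v$. Compare components in the decomposition of $A$. For $v\in L^-$ we get $gv=4v$ and $hv=0$. For $v\in H^-$ we get $gv=\frac43v$ and $hv=0$. For $v=w-\bar w$ with $w\in W$ we get
$$h\bar w=gw-\tfrac83w.\tag{3}$$

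Now consider
$$A^+(a)/\langle s,g,h\rangle=(L^+/\mathbb Fg)\oplus(H^+/\mathbb Fh)\oplus W^+.$$
Let $S,Z,D,X,U$ be the operators induced on this space by $s,e,h,6a,u$. Thus $X=3S+Z+D$ and $U=9S-5Z-D$. By (P1), $Z$ commutes with $S$ and $X$, hence with $D$. The operator $X$ is semisimple with eigenvalues in $\{0,2\}$. Since $u\in A_{1/3}(a)$, the fusion law shows that $U$ maps each of these two eigenspaces into the other. Therefore
$$X^2=2X,\qquad XU+UX=2U.\tag{4}$$

On $W^+$ we have $S=\frac13$, and (3) gives $D=Z-3$. So $X=2Z-2$ and $U=-3X$. Then (4) gives $X^2=X=2X$. Hence $X=0$, $Z=1$ and $D=-2$, which is the first assertion of (c).

On the other two summands, $S$ is $0$ and $\frac23$ respectively. The operator $Z$ preserves each of them, and $D$ maps each into the other. Separating the corresponding parts of (4) gives
$$ZD=0,\qquad(3S+Z)^2+D^2=2(3S+Z),\qquad(3S+Z)(9S-5Z)-D^2=9S-5Z.$$
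On $H^+/\mathbb Fh$, the sum of the last two equations reads $4Z^2-3Z-6=0$. So $Z$ is invertible there, and $D$ vanishes there. The middle equation now gives $Z=-2$, whence $16=0$ on this space. Therefore $H^+=\mathbb Fh$, proving (a).

It follows that $D=0$ on $L^+/\mathbb Fg$. There the equations become $Z^2=2Z$ and $4Z^2=3Z$, so $5Z=0$.

Since $Lh\subseteq\mathbb Fh$, we may define $\varphi$ by $kh=\frac13\varphi(k)h$. Then $\varphi(g)=1$ and $\varphi(L^-)=0$. The space $L^+\cap\ker\varphi$ is $\mathrm{ad}_g$-invariant, since $h(gk)=h(ek)=e(hk)$. By the preceding paragraph it equals $C\oplus V$, with $5V=0$. The eigenspaces of $a$ on $E$ are therefore
$$\mathbb Fa,\qquad \mathbb Fq\oplus C,\qquad \mathbb Fu\oplus V,\tag{5}$$
with eigenvalues $1,0,\frac13$. As $L\cap(\langle a,q\rangle\oplus C)=C$ and $L\cap(\mathbb Fu\oplus V)=V$, the fusion law of $a$ gives $CC\subseteq C$, $VV\subseteq C$ and $CV\subseteq V$. With the grading by $\tau$, this proves (b).

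Finally, $w\bar w\in H^+=\mathbb Fh$, and
$$(w+\bar w)^2=\gamma s+k+\bar k+2w\bar w$$
lies in $\mathbb Fq\oplus C$. Comparing with $6q=2s+5g-h$ completes (c). ∎

## 5. The other axes

**Lemma 7.** *Let $x\notin L\cup\{b,c\}$ be an axis such that $\tau_x$ fixes $b$ and $c$. Then $M=Q\oplus W\oplus\overline W$ is a subalgebra isomorphic to $\mathsf M$, and $x\in M$. Moreover:*

(a) *$CM=0$. If $p=5$, then $\ker\varphi$ annihilates $W\oplus\overline W$.*

(b) *If $x$ is orthogonal to $b$ or $c$, then $p=7$ and $H^-=0$.*

(c) *If $p=11$, then $L^-=0$.*

*Proof.* By (P3), and applying $\tau$ if necessary, there are two cases.

**Case 1: $x$ is adjacent to both $b$ and $c$.** We can write $12x=m+n$, where $m=2s+k+\eta$, $n=w+w'$, and $k\in L$, $\eta\in H$, $w\in W$, $w'\in\overline W$ satisfy (1). Since $x(m-n)=0$, (P1) shows that $\mathrm{ad}_m$ and $\mathrm{ad}_n$ commute.

Write $\eta=\mu h+v$ with $v\in H^-$. By Lemma 6(a), $k=\eta^2-8s$ is $\tau$-fixed. Applying Lemma 6(c) to $w^2=12b+3k$ gives $k=5g+y$ with $y\in C$. By (1), $yn=0$.

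We have $em=m-y+v$ and $en=n$. So $n(me)=m(ne)$ gives $nv=0$, and hence $wv=0$. Consequently
$$2w'=\eta w=-2\mu\bar w,\qquad 3\eta=ww'=3\mu h.$$
Now $\eta^2=8s+k$ gives $\mu^2=1$ and $k=5g$. Thus $M_0=Q\oplus\langle w,\bar w\rangle$ is a copy of $\mathsf M$ containing $x$. Replacing $x$ by $x^{\sigma_c}$ if necessary, we may assume that $\mu=-1$. Then
$$x=\tfrac12q+\tfrac1{12}n,\qquad n=w+\bar w,\qquad[\mathrm{ad}_q,\mathrm{ad}_n]=0.$$

The element $q$ acts as $1$ on $W^+$ and as $\frac13$ on $W^-$. It annihilates $a$, $C$ and $V$, so by (2) and (5) its 1-eigenspace on $E$ is $\mathbb Fq$. For $z\in W^+$ we have $nz\in E$ and $q(nz)=nz$. Hence $nz\in\mathbb Fq$, and $xz\equiv\frac12z\pmod{M_0}$. Since $\frac12\notin\{0,\frac13,\frac23\}$, (P2) gives $z\in M_0$. So $M=M_0$.

The element $q$ annihilates $C$, and it annihilates all of $\ker\varphi$ if $p=5$. For $z$ in these spaces, $nz\in W\oplus\overline W$ is killed by $q$, so $nz=0$. This gives (a).

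Modulo $M$, the axis $x$ acts on $L^-$ as $\frac53$. For $p=11$ this is not in $\{0,\frac13,\frac23\}$, giving (c).

**Case 2: $x$ is adjacent to $b$ and orthogonal to $c$.** Let $b+j$ be the identity of $\langle\!\langle b,x\rangle\!\rangle\cong3C(\frac13)$. Then $j\in L$ is an idempotent, and the multiplication of $3C(\frac13)$ gives
$$6x=b+4j+w,\qquad w\in W,\qquad w^2=5b+8j.$$
By Lemma 6(c), $\varphi(j)=\frac{25}{32}$ and $w\bar w=-\frac54h$. Hence
$$(b+j)h=\tfrac{19}{32}h,\qquad 6xh=\tfrac{11}8h-2\bar w.$$
By (P1), $\mathrm{ad}_{b+j}$ commutes with $\mathrm{ad}_x$. So $(b+j)\bar w=\frac{19}{32}\bar w$, and
$$6x\bar w=-\tfrac54h+\tfrac{19}8\bar w.$$
Thus $6x$ acts on $\langle h,\bar w\rangle$ as a non-scalar operator of trace $\frac{15}4$. Its eigenvalues are distinct elements of $\{0,2,4\}$. So $\frac{15}4\in\{2,4,6\}$, which forces $p=7$.

For $p=7$, these formulas show that $\bar w-h\in A_0(x)$ and $\bar w-2h\in A_{1/3}(x)$. Hence
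$$(\bar w-2h)^2-(\bar w-h)^2=24s+15g+4w\in\mathbb Fx\oplus A_0(x).$$
Therefore $xg$ lies in the subalgebra $\langle b,c,j,w\rangle$. Taking components in $L$ gives $jg\in\mathbb Fj$. Since $\varphi(jg)=\varphi(j)=1$, we get $jg=j$, so $j=g$. Now $w^2=5b+8g=12b+15g$. So $M_0=Q\oplus\langle w,\bar w\rangle$ is again a copy of $\mathsf M$ containing $x$.

The operator $\mathrm{ad}_{b+g}$ commutes with $\mathrm{ad}_x$, $\mathrm{ad}_b$ and $\mathrm{ad}_g$, hence with $\mathrm{ad}_w$. It is $1$ on $W$ and $0$ on $C$, so $wC=0$. Applying $\tau$ gives $\bar wC=0$. Its 1-eigenspace on $\mathbb Fb\oplus L$ is $\langle b,g\rangle$, so $wW\subseteq M_0$. Thus $x$ acts on $W$ as $\frac12$ modulo $M_0$, and again $M=M_0$.

Finally, $x$ acts on $H^-$ modulo $M$ as $\frac{17}{18}=6$, whereas $\{0,\frac13,\frac23\}=\{0,5,3\}$. So $H^-=0$. ∎

Next let $(a',b)$ be a second skew pair of type Q. We use primes for all objects attached to it, and call $c'=b^{\tau_{a'}}$ its *partner*.

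**Lemma 8.**

(a) *If $c'=c$, then $h'=\pm h$ and $5g'=5g$.*

(b) *If $c'\in L$, then $c'Q=0$ and $cQ'=0$.*

*Proof.* (a) Here $L'=L$ and $H'=H$. If $h'\in\mathbb Fh$, comparing squares gives the claim. Suppose not.

The vector $h$ is an eigenvector of $g'\in L$. By Lemma 6(a) for $Q'$, we get $h^{\tau'}=-h$ and $\varphi(g')=4$. In particular $\varphi$ is $\tau'$-invariant. By symmetry $\varphi'(g)=4$. Write
$$g=4g'+y+v+z,\qquad g'y=0,\quad g'v=2v,\quad g'z=4z.$$
Then $\varphi(z)=0$, as $\tau'$ negates $z$. From $4=\varphi(g')=\varphi(gg')=16+2\varphi(v)$ we get $\varphi(v)=-6$.

Following the usual device in the 2-generated theory, put $m=gg'-4g-4g'$. This element lies in $L^+$, and $\varphi(m)=-16$. So Lemma 6(b) gives $\varphi(g'm)=-64$. On the other hand, $m=-16g'-4y-2v$. So $g'm=-16g'-4v$ and $\varphi(g'm)=-40$. Hence $24=0$, a contradiction.

(b) As $c'$ is a Jordan axis with eigenvector $h$, we have $\varphi(c')\in\{0,1\}$.

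Suppose $\varphi(c')=1$. Then $h\in H'$, so $h^2$ is $\tau'$-fixed by Lemma 6(a). Thus $\lambda_b(h^2)=\lambda_{c'}(h^2)$, that is, $8=5\lambda_{c'}(g)$. So $p\ne5$. Since $h^2\in\mathbb Fc'\oplus A_0(c')$, we get $gc'=\lambda_{c'}(g)c'$. Applying $\varphi$ gives $\lambda_{c'}(g)=1$, so $8=5$, a contradiction.

Hence $c'h=0$, and by symmetry $ch'=0$. If $p\ne5$, then $c'h^2=0$ gives $c'g=0$, so $c'Q=0$.

If $p=5$, then $h'\in W$ and $h'^2=8b+8c'$. By Lemma 6(c), $c'+\overline{c'}\in C$. Hence $ac'=\frac13(c'-\overline{c'})$. In both $\mathsf T_2$ and $\mathsf Q$ we have $ab\notin\langle b,c\rangle$. So by Turner's theorem, $(a,c')$ is not a skew pair. Thus $c'=\overline{c'}\in C$, and again $c'Q=0$.

By symmetry, $cQ'=0$. ∎

## 6. Proof of Theorem 1 for type Q

We now use the hypothesis that $A$ is generated by axes.

### Case I: some axis satisfies the hypothesis of Lemma 7

We claim that every axis $x$ lies in $M+L$, and in $M\cup L$ if $p\ne5$. If $\tau_x$ fixes $b$ and $c$, this follows from Lemma 7. Otherwise, applying $\tau$ if necessary, we may assume that $(x,b)$ is a skew pair.

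If it has type T, then $x$ lies in the span of $b$ and two Jordan axes adjacent to $b$. These lie in $M$ by Lemma 7.

If it has type Q, its partner $c'$ is a Jordan axis orthogonal to $b$. Lemma 7 leaves three possibilities.

- $c'=c$. By Lemma 8(a), $x\in Q+L$, and $x\in Q$ if $p\ne5$.
- $c'\in L$. By Lemma 8(b), $c'\in C$ and $h'\in W$. Then $c'h'=0$ by Lemma 7(a), which is absurd.
- $c'\in M$, $p=7$ and $H^-=0$. Then $h'\in H\oplus W\subseteq M$ and $5g'=h'^2-8b-8c'\in M$. So $x\in M$.

This proves the claim.

Suppose $p\ne5$. Every axis in $L$ lies in $\mathbb Fg\oplus C$, by Lemma 5 if $p\ne11$ and by Lemma 7(c) if $p=11$. So the subalgebra $M\oplus C$ contains every axis, and conclusion 1 holds.

Suppose $p=5$. The subalgebra $M+L$ contains every axis. So $A=N\oplus K$, where $N=\langle b,c,h,w,\bar w\rangle$ and $K=\mathbb Fe\oplus\ker\varphi$. By Lemma 7(a), $\ker\varphi$ annihilates $N$. The axis $x=\frac12q+\frac1{12}n$ lies in $N$ and has $gx\ne0$. Therefore $\ker\varphi=L\cap A_0(x)$, which is a subalgebra. Also $e\ker\varphi=g\ker\varphi\subseteq\ker\varphi$. So $K$ is a subalgebra having $\ker\varphi$ as an ideal of codimension 1. Thus $A\cong\mathsf M\times_{\mathbb F}K$, and conclusion 2 holds.

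### Case II: no axis satisfies the hypothesis of Lemma 7

**Step 1: every axis $x\ne b$ with $xb\ne0$ forms a skew pair of type Q with $b$.**

All Jordan axes lie in $L\cup\{b,c\}$, so none is adjacent to $b$ or $c$. Thus neither $b$ nor $c$ lies in a skew pair of type T.

Suppose $\tau_x$ fixes $b$. By the case assumption it moves $c$. So $(x,c)$ has type Q, and its partner is not $b$, hence lies in $L$. Lemma 8(b), with $b$ and $c$ interchanged, gives $bx=0$, a contradiction.

**Step 2: the set $I$.**

Let $\{b_i:i\in I\}$ consist of $b_0=b$ and the partners of all skew pairs $(x,b)$, with $b_1=c$. Each $b_i$ is conjugate to $b$ under an automorphism, so Step 1 applies to it. As Jordan axes have trivial Miyamoto involutions, the $b_i$ are pairwise orthogonal.

Call $\langle\!\langle x,b_i\rangle\!\rangle$ a *block on $\{i,j\}$* if $(x,b_i)$ has type Q with partner $b_j$. By Lemma 8(b), a block on $\{0,i\}$ is annihilated by all other $b_k$. So the corresponding $\tau_x$ acts on the set of all $b_k$ as the transposition $(0\,i)$. Conjugating by these involutions and using Lemma 8(a), we obtain the following.

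- Every axis $x\neq b_i$ with $xb_i\ne0$ generates with $b_i$ a block on some $\{i,j\}$.
- A block on $\{i,j\}$ is annihilated by all other $b_k$.
- All blocks on $\{i,j\}$ have the same element $5g$, and the same element $h$ up to sign.

For each $i\ne0$ choose a block on $\{0,i\}$ with axis $a_{0i}$, taking $a_{01}=a$. For each other pair, in either order, put $a_{ij}=a_{0j}^{\tau_{a_{0i}}}$. Let $g_{ij}$, $h_{ij}$ and $\tau_{ij}$ be the elements and involution attached to $a_{ij}$.

Let $K=\bigcap_iA_0(b_i)$. This subalgebra contains the element $g$ of every block. By Lemma 6(b), $g_{ij}$ is an $\mathcal M(2,4)$-axis of $K$ with involution $t_{ij}=\tau_{ij}|_K$. Its projection $\lambda_{ij}$ satisfies $vh_{ij}=\frac13\lambda_{ij}(v)h_{ij}$ for $v\in K$.

**Step 3: the products of the $h_{ij}$.**

By Lemma 6(b), $h_{ij}h_{kl}\in\mathbb Fh_{ij}\cap\mathbb Fh_{kl}=0$. By Lemma 6(c) and Step 2,
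$$h_{ij}h_{ik}=-2h_{ik}^{\tau_{ij}}=-2\varepsilon h_{jk}$$
for some sign $\varepsilon$. Applying $\tau_{ij}$ gives $h_{ij}h_{jk}=-2\varepsilon h_{ik}$. So $\varepsilon=\varepsilon_{ijk}$ depends only on the set $\{i,j,k\}$. By our choices, $\varepsilon_{0ij}=1$.

Let $\delta_{ijkl}$ be the product of the four signs on $\{i,j,k,l\}$. Applying $\tau_{ij}$ to $h_{ik}h_{il}$ gives
$$h_{kl}^{\tau_{ij}}=\delta_{ijkl}h_{kl}.$$
If $m$ is a fifth index, applying $\tau_{ij}$ to $h_{kl}h_{km}$ gives $\delta_{ijkl}\delta_{ijkm}\delta_{ijlm}=1$. So any three of the five signs $\delta$ on a 5-set have product 1, and hence all five equal 1. Put $\delta=\delta_{ijkl}$ if $|I|=4$, and $\delta=1$ otherwise. Since $\varepsilon_{ijk}=\delta_{0ijk}$ for nonzero $i,j,k$, condition (F0) holds.

**Step 4: the remaining frame axioms.**

For (F2), apply $\tau_{ij}$ to the formulas for $vh_P$ and $h_P^2$.

For (F1), Lemma 6(c) gives $\lambda_{ij}(g_{ik})=2$. Next, $h_{kl}$ annihilates $b_i,b_j,h_{ij}$, and it is an eigenvector of $g_{ij}$ with eigenvalue $\frac13\lambda_{kl}(g_{ij})$. If $\delta=-1$, then $\tau_{ij}$ negates $h_{kl}$, so this eigenvalue is 4. If $\delta=1$, then by Lemma 6(c)
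$$-4h_{kl}=(h_{ik}+h_{jk})(h_{il}+h_{jl})\in A_0(a_{ij}),$$
so the eigenvalue is 0.

The first two parts of (F3) are in Lemma 6(b). Let $v\in K_2(g_{ij})\subseteq A_{1/3}(a_{ij})$. The vector $h_{ik}+\varepsilon_{ijk}h_{jk}$ lies in $A_0(a_{ij})$, and by (F2) it is an eigenvector of $v$ with eigenvalue $\frac13\lambda_{ik}(v)$. The fusion law forces this eigenvalue to be 0. When $\delta=1$, the same argument applies to $h_{kl}$.

**Step 5: conclusion.**

The spaces $K$, $\mathbb Fb_i$ and $\mathbb Fh_{ij}$ lie in distinct joint eigenspaces of the $b_i$. So their sum is direct, and it is a subalgebra isomorphic to $\mathsf B(K)$. By Step 2 it contains every axis. Hence $A\cong\mathsf B(K)$.

Finally let $p\notin\{5,11\}$. Each $g_{kl}$ is a $t_{ij}$-fixed idempotent, so $\lambda_{ij}(g_{kl})\in\{0,1\}$ by Lemma 6(b). As $12\notin\{0,1\}$, we have $\delta=1$. The formula
$$g_{ij}v=\lambda_{ij}(v)g_{ij}+2(v-v^{t_{ij}})\qquad(v\in K)\tag{6}$$
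now shows that the $g_{ij}$ multiply as in $M_4(S_I)$. So the span $B$ of all $b_i,g_{ij},h_{ij}$ is a quotient of $\mathsf B_I$.

By Step 2, every axis outside $K$ lies in $B$. By Lemma 5, an axis in $K$ either equals some $g_{ij}$ or annihilates all of them. In the latter case it annihilates $B$. Since $B$ is spanned by axes, $\mathrm{Ann}(B)$ is a subalgebra. Therefore $A=B+\mathrm{Ann}(B)$, and conclusion 3 holds. ∎

## 7. Proof of Theorem 1 for type T

Let $(a,b)$ have type T, so that $a=e-d$ and $\beta=1-\alpha\ne\alpha$. Put $B=\langle b,c,d\rangle$. The elements $b$, $c$ and $d=b^{\sigma_c}$ are Jordan axes of $A$, and $\sigma_b,\sigma_c,\sigma_d$ define an action of $S_3$ on $A$.

On $A/B$, each of $b,c,d$ acts as $\frac\alpha2(1-\sigma)$, where $\sigma$ is its involution. Put $\Sigma=\sigma_b+\sigma_c+\sigma_d$. If $\alpha\ne-1$, then $e$ acts on $A/B$ as
$$\frac{\alpha(3-\Sigma)}{2(1+\alpha)}.$$
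If in addition $S_3$ acts trivially on $A/B$, then $B$ is an ideal, and Lemma 4 gives conclusion 1.

### 7.1 The module $A/B$

Suppose $p=3$. Then $\alpha\ne\frac12=-1$ and $\Sigma^2=0$, so $e$ acts nilpotently on $A/B$. But $a$ and $d$ act as commuting semisimple operators, so $e=a+d$ acts as zero. Since $-\alpha\notin\{0,\alpha,1-\alpha\}$, the axis $d$ also acts as zero. So $S_3$ acts trivially, and we are done.

From now on $p\ne3$, so $A$ is a semisimple $S_3$-module. If $\alpha=-1$, then $b+c+d=0$. So $\Sigma=3$ on $A/B$, and the action on $A/B$ is trivial.

Let $\alpha\ne-1$. On a sign submodule of $A/B$, the axis $a$ acts as $\alpha(2-\alpha)/(1+\alpha)$. This equals $\alpha$ or $1-\alpha$ only if $\alpha=\frac12$. So it is 0, and $\alpha=2$.

On a 2-dimensional irreducible submodule of $A/B$, the axis $a$ has eigenvalue
$$\mu=\frac{3\alpha}{2(1+\alpha)}$$
on the $\sigma_d$-fixed line, and $\mu-\alpha$ on the $\sigma_d$-negated line. Neither is zero. The involution $\tau_a$ preserves this submodule and conjugates $\sigma_b$ to $\sigma_c$, so it is not scalar there. Hence $\{\mu,\mu-\alpha\}=\{\alpha,\beta\}$, which forces $\mu=\beta=2\alpha$. So $\alpha=\frac13$ and $\frac38=\frac23$, that is, $p=7$.

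Thus conclusion 1 holds unless $\alpha\in\{2,-1\}$, or $p=7$ and $\alpha=\frac13$. These two exceptional cases do not overlap.

### 7.2 The case $\alpha\in\{2,-1\}$

Here $A/B$ has no 2-dimensional constituent. So $A=N\oplus K$, where $N=\langle b-c,c-d\rangle$ and $K$ is the fixed subalgebra of a 3-cycle.

Write $k\in K$ as $k^++k^-$, its trivial and sign components, and put $\omega(k)=\lambda_b(k^+)$. By (P2), $xk=\omega(k)x+\alpha k^-$ for $x=b,c,d$. Hence $kn=\omega(k)n$ for all $n\in N$.

The space $N$ contains an axis $x_0$, namely $a$ if $\alpha=2$ and $b$ if $\alpha=-1$. So $\ker\omega=K\cap A_0(x_0)$ is a subalgebra. By (P1) it is invariant under multiplication by $e$. As $e\in K$ is an idempotent with $\omega(e)=1$, the map $\omega$ is a surjective homomorphism. Thus $A\cong\mathsf T_\alpha\times_{\mathbb F}K$, and conclusion 2 holds.

### 7.3 The case $p=7$, $\alpha=\frac13$

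Suppose first that $b$ lies in some skew pair of type Q. Since $b$ has an adjacent Jordan axis, Case I of Section 6 applies. So $A=M\oplus C$ with $b\in M\cong\mathsf M$. By primitivity each axis lies in one summand. As $ab\ne0$, we get $a\in M$, and conclusion 1 holds.

Assume therefore that neither $b$ nor its conjugates $c,d$ lie in a skew pair of type Q. Call an axis $x$ *good* if $\tau_x$ fixes $b,c,d$. Any other axis lies in a copy of $\mathsf T_{1/3}$ spanned by Jordan axes, which are good. So the good axes generate $A$.

The forms $\lambda_b,\lambda_c,\lambda_d$ are independent on $B$, and $A$ has no sign constituent. Splitting the common kernel of these forms gives
$$A=B\oplus U\oplus C,$$
where $C=\mathrm{Ann}(B)$ is a trivial $S_3$-module and $U$ is a sum of 2-dimensional irreducibles. By Section 7.1, $\tau_a=-\sigma_d$ on $U$. So the automorphism $\theta=\tau_a\sigma_d$ negates $U$ and fixes $B\oplus C$. In particular
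$$UU\subseteq B\oplus C.\tag{7}$$

If all good axes lie in $B\cup C$, then $A=B\oplus C$ and we are done. So let $x\notin B\cup C$ be good.

**Step 1: $M=\langle\!\langle B,x\rangle\!\rangle$ is isomorphic to $\mathsf M$.**

If $x$ is orthogonal to two of $b,c,d$, then it lies in $C$, a contradiction. Suppose it is adjacent to all three. Since there is no sign constituent, $\sum_{\pi\in S_3}\mathrm{sgn}(\pi)x^\pi=0$. Apply $\lambda_x$ and use (P3) in $A^+(x)$. For a 3-cycle $\rho$, this gives $1+2\lambda_x(x^\rho)=\frac12$. So $\lambda_x(x^\rho)=-\frac14\notin\{0,\frac16,1\}$, contrary to (P3).

So $x$ is orthogonal to exactly one of $b,c,d$. By (P3) and simplicity, $M\cong M_{1/3}(S_4)\cong\mathsf M$. Label the axes so that $B=\langle(12),(13),(23)\rangle$ and $x=(14)$. Then
$$M=B\oplus U_0\oplus\mathbb Fk,$$
where $U_0\subseteq U$ is irreducible and $k=1_M-e\in C$ is an idempotent. From $(14)+(24)+(34)=\frac53\,1_M-\frac43e$ we get
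$$x=x_B+x_U+\tfrac59k,\qquad x_B\in B,\quad 0\ne x_U\in U_0.$$
The vector $x_B$ is not $S_3$-fixed, since $\lambda_b(x),\lambda_c(x),\lambda_d(x)$ are not all equal.

**Step 2: the space $Y=A_{2/3}(x)$.**

This space is invariant under multiplication by $M\subseteq A^+(x)$. By (P2) it is invariant under $S_3$ and $\theta$. So all conjugates of $x$ under these automorphisms act on $Y$ as $\frac23$. Taking differences of conjugates shows that $U_0$ and $b-c$ annihilate $Y$.

Since $Y\cap B=0$, (P2) gives $Y\subseteq U\oplus C$. As $b-c$ annihilates no nonzero submodule of $U$, it follows that $Y\subseteq C$. Hence $U\subseteq A^+(x)$, and $k$ acts on $Y$ as $\frac95\cdot\frac23=4$.

**Step 3: $M$ is an ideal of $A^+(x)$.**

The six axes $(ij)$ are Jordan axes of $A^+(x)$. So $S_4$ acts on $A^+(x)/M$, and multiplication by the axis $t$ is $\frac16(1-t)$. The restriction to $S_3$ has no sign constituent. So any nontrivial irreducible submodule is the 2-dimensional module or the natural 3-dimensional module.

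Consider $z=5(14)-5(24)+(23)-(13)\in M$. It is killed by $\lambda_b,\lambda_c,\lambda_d$ and negated by $\sigma_{(12)}$, so $z\in U$. By (7), multiplication by $z$ maps each 2-dimensional irreducible $S_3$-submodule of $A^+(x)/M$ into the $S_3$-fixed vectors.

This fails for the 2-dimensional $S_4$-module, on which $z$ acts as the nonzero operator $(13)-(23)$. It also fails for the natural module $\langle f_i-f_j\rangle$, where $S_4$ permutes $f_1,\dots,f_4$, because
$$z(f_1-f_2)=\tfrac16(4f_1+4f_2+2f_3-10f_4).$$
So $S_4$ acts trivially, and $M$ is an ideal of $A^+(x)$. By Lemma 4, $A^+(x)=M\oplus C'$ as algebras. Hence $U=U_0$ and $C=\mathbb Fk\oplus C'\oplus Y$.

**Step 4: conclusion.**

Using the grading by $\tau_x$, we see that $k$ is a $\mathcal J(4)$-axis of the subalgebra $C$. It acts on $U$ as $1-\frac38=\frac13$, while $C'\oplus Y$ annihilates $U$. Since $M$ is simple, $B\oplus U$ is not an ideal of $M$. So by (7), some $h\in U$ has $h^2\in\mathbb F^\times k+B$. In particular $M=\langle\!\langle B,U\rangle\!\rangle$.

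Lemma 5, applied to $(C,k,h)$, shows that every axis in $C$ lies in $\{k\}\cup C'$. Steps 1–3 apply to every good axis outside $B\cup C$, so each such axis lies in $\langle\!\langle B,U\rangle\!\rangle=M$. Thus $M\oplus C'$ contains all good axes. So $A=M\oplus C'$, and conclusion 1 holds.

This completes the proof of Theorem 1. ∎

## 8. Simple algebras and sharpness

**The ideal $R_I$.** By (F2) and (6), $R_I$ is an ideal of $M_4(S_I)$. It annihilates all $b_i$ and $h_{ij}$, so it is an ideal of $\mathsf B_I$. For $v=\sum v_{ij}g_{ij}$, put $r_i=\sum_jv_{ij}$. Then
$$\lambda_{ij}(v)=2r_i+2r_j-3v_{ij}.$$
Suppose $I$ is infinite and $v\in R_I$. Taking $j$ outside the support of $v$ gives $r_i=0$ for all $i$, and so $v=0$.

If $|I|=n$, the matrix $(\lambda_P(g_{P'}))$ is the identity plus twice the adjacency matrix of the triangular graph. The eigenvalues of that graph are among $2n-4$, $n-4$ and $-2$. So those of the matrix are among $4n-7$, $2n-7$ and $-3$. This proves the statement preceding Corollary 3.

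For $p\ne5$, every proper ideal of $\mathsf B_I$ lies in $R_I$. Indeed, an ideal is the sum of its intersections with $M_4(S_I)$ and with the lines $\mathbb Fb_i$ and $\mathbb Fh_{ij}$. If it is not contained in $R_I$, then it contains some $h_{ij}$. Multiplying by the other $h_P$ shows that it contains all of them. Squaring then gives all $b_i$ and all $g_{ij}$.

**Proof of Corollary 3.** (a) A fibre product has the proper nonzero ideal $N$. For $p=5$, the algebra $\mathsf B(K)$ has the proper nonzero ideal spanned by the $b_i$ and $h_{ij}$. In a decomposition $A=B+C$ with $BC=0$, the subalgebra $B$ is an ideal. So Theorem 1 leaves only the listed algebras.

We have shown that $\mathsf M$ and $\mathsf B_I/R_I$ are simple for $p\ne5$. A proper ideal of $3C(\alpha)$ contains none of $b,c,d$, so it is killed by $\lambda_b,\lambda_c,\lambda_d$. These forms have determinant $(1+\alpha)(1-\frac\alpha2)^2$. So $\mathsf T_\alpha$ is simple for $\alpha\notin\{2,-1\}$.

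(b) For $p=0$, the algebra $\mathsf B_I$ is simple. So in conclusion 3 we have $B\cong\mathsf B_I$ and $B\cap C=0$. ∎

**Fibre products are needed.** View $R\times_{\mathbb F}K$ as the subalgebra of $R\oplus K$ consisting of pairs with equal images, or *weights*, in $\mathbb F$. Axes of weight 0 in either factor, and pairs of axes of weight 1, are axes of the fibre product.

For $\alpha\in\{2,-1\}$, the $m$-fold fibre power $\mathbb F1\oplus N^{m}$ of $\mathsf T_\alpha$ is therefore of Monster type and has a skew pair. It has dimension $2m+1$. It is indecomposable, since every proper ideal lies in $N^m$.

**Characteristic 11 is exceptional.** Here $4=\frac13$. Let $K$ be any Matsuo algebra with parameter $\frac13$, for any 3-transposition group. Any one of its basis axes $g$ is a frame with $|I|=2$.

A basis axis $x$ of $K$ acts on $h=h_{12}$ as $0$, $\frac13$ or $\frac23$, according as it is orthogonal, equal or adjacent to $g$. In each case $x$ is an axis of $\mathsf B(K)$. In the first two cases, $\lambda_g$ kills $K_{1/3}(x)$, and $h^2$ lies in $A_0(x)$ or $\mathbb Fx\oplus A_0(x)$ respectively. In the third case, $\tau_x=\sigma_{b_1}$.

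So $\mathsf B(K)$ is of Monster type and has a skew pair. It is simple whenever $K$ is simple, by the ideal argument above. Thus in characteristic 11 every Matsuo algebra with parameter $\frac13$ embeds with codimension 3 in an algebra of Monster type with a skew pair.

The sign $\delta=-1$ also occurs for $p=11$. Take $|I|=4$ and $K=3C(4)$, and let $g_{ij}=g_{kl}$ run through the three basis axes. This is a frame, since $12=1$. It gives an algebra of Monster type of dimension 13.
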